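\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\stiff}{{\rm stiff}}
\newcommand{\soft}{{\rm soft}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\hb}{\overline h}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

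\begin{document}

\title{{\sc A short proof of norm-resolvent and spectral convergence for high-contrast convolution type operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the norm-resolvent and spectral convergence theorem of Cherdantsev, Piatnitski and Vel\v{c}i\'{c} for periodic high-contrast convolution type operators, under the original assumptions. It rests on one inequality on the periodicity cell, which holds for all quasimomenta and is obtained by testing with the classical first-order corrector.

The same inequality yields their two-scale homogenisation theorem and their results on the limiting spectrum in bounded domains. As by-products, we improve the error bound for slowly decaying kernels and show that their upper bound for the limiting spectrum in a bounded domain is an equality.
\end{abstract}

\tableofcontents

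\section{Introduction}

This note concerns symmetric convolution type operators $\A_\e$ in an $\e$-periodic medium with a stiff and a soft component, the contrast being of order $\e^2$. Their asymptotic behaviour was determined by Cherdantsev, Piatnitski and Vel\v{c}i\'{c} in \cite{CPV}. That work culminates in a theorem for the whole space, which approximates the resolvent in the operator norm, identifies the limit of the spectra and bounds the rate at which the spectra converge. Our main purpose is to give a short, self-contained proof of this result, stated below as Theorem \ref{t:main}.

The proof in \cite{CPV}, which is the only one we know of, goes through the abstract scheme of Cooper, Kamotski and Smyshlyaev \cite{CKS}. One verifies four hypotheses, using an extension operator, and decomposes the cell space in a way that depends on the quasimomentum $\theta$. For small $\theta$ one then passes through an intermediate problem built on a $\theta$-dependent corrector, whose error bound is imported from \cite{CKS}. Large $\theta$ require a separate argument.

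We avoid these steps by using that the operators on the cell are bounded. If $\chi$ is the usual corrector, the stiff part of the operator maps $1+\rmi\theta\cdot\chi$ to a function of size $O(|\theta|^2)$ in $L^2$, with mean close to $\Ah\theta\cdot\theta$. The soft part is bounded uniformly in $\e$, so it hardly notices the corrector. Together with a Poincar\'e inequality, this compares the original and homogenised forms for all $\theta$ at once (Proposition \ref{p:basic}). The resolvent estimate follows by testing each of the two problems with the solution of the other. The spectral estimate then reduces to comparing a curve with two segments in a parameter space.

Proposition \ref{p:basic} also gives the other main theorems of \cite{CPV}, which cover bounded domains, and we include their proofs. The extension theorem, the mollification argument and the two-scale lemmas for convolution energies developed there are not needed.

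Let us recall the background and the origin of our tools. Periodic homogenisation of convolution type operators, including the cell problem used here, goes back to \cite{PZ17}. For moderate contrast and a finite third moment, sharp operator estimates were obtained in \cite{PSSZ} from threshold approximations of the fibre operators; our Lemma \ref{l:corr} is an elementary relative of these. High-contrast semigroups of convolution type were studied in \cite{PZ25}. For differential operators, the double porosity model was homogenised in \cite{ADH,Allaire}, the description of its spectrum by the function $\beta$ is due to Zhikov \cite{Zhikov}, and the additional quasiperiodic spectrum was analysed in \cite{Cooper}. Error estimates for that model can be found in \cite{CC,CKS,BDG}.

Testing with correctors is Tartar's method, and the duality step is of Aubin--Nitsche type; see \cite{Griso} for duality in homogenisation. The chaining in Lemma \ref{l:poinc} follows \cite[Lemma 3.3]{BCE} and \cite[Lemma A.5]{CPV}. The approximating operator and the threshold $|\theta|=\e^{2/3}$ are taken from \cite{CPV}. The description of two-scale convergence by the Gelfand transform is due to Wellander \cite{Well}; see also \cite{CKS}. The contribution of this note is the reduction of all the results to Proposition \ref{p:basic}.

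\medskip
\noindent{\bf Structure of the paper}

\smallskip
Section \ref{s:set} contains the assumptions and the statements. The basic estimate is derived in Section \ref{s:cell}, and Theorem \ref{t:main} is proved in Section \ref{s:main}. A reader interested only in that theorem can stop there. Section \ref{s:two} treats the two-scale limit operator, and Section \ref{s:lim} the limiting spectrum in bounded domains. Appendix \ref{s:app} relates two-scale convergence to the Gelfand transform. Statement numbers in \cite{CPV}, and all comparisons with it, refer to the arXiv version.

\section{Problem setting and main results}\label{s:set}

Let $Y=[0,1)^d$ and $Y^*=[-\pi,\pi]^d$. The stiff component $Y^\#_\stiff$ is a non-empty open $\Z^d$-periodic subset of $\R^d$. The soft component $Y^\#_\soft$ is its complement and has positive measure. Their intersections with $Y$ are $Y_\stiff$ and $Y_\soft$. Functions are complex valued, and functions on $Y$ are extended periodically. For $\Omega\subset Y$ or $\Omega\subset\R^d$, elements of $L^2(\Omega)$ are extended by zero to $Y$ or $\R^d$, respectively. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $\langle u\rangle=\int_Yu$. Throughout, $0<\e\le1$, and the constants $c,C>0$ do not depend on $\e$ or $\theta$.

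The following assumptions are those of \cite{CPV}.

\begin{assumption}
The kernel $a\ge0$ is even, $(1+|\xi|^2)a\in L^1(\R^d)$, and $a(\xi)\ge c_a>0$ for $|\xi|<r_a$. The coefficients $\Lambda_0(x,y)$ and $p(x,y)$ are symmetric and $\Z^d$-periodic in each variable. On $Y^\#_\stiff\times Y^\#_\stiff$ one has $p=0$ and $\alpha_1\le\Lambda_0\le\alpha_2$. Elsewhere $\Lambda_0=0$ and $\alpha_1\le p\le\alpha_2$. Here $0<\alpha_1\le\alpha_2<\infty$.
\end{assumption}

\begin{assumption}\label{a:geo}
There are $r_0,r_1,\kappa_0>0$ and $\overline N\in\N$, with $2r_0+r_1\le r_a$, such that $|Y^\#_\stiff\cap B_{r_0}(x)|\ge\kappa_0|B_{r_0}|$ for all $x\in Y^\#_\stiff$, and any two points of $Y^\#_\stiff\cap[-1,1]^d$ are joined by a chain of points of $Y^\#_\stiff$ with at most $\overline N$ steps, each of length at most $r_1$.
\end{assumption}

Let $S$ be $\R^d$ or a bounded Lipschitz domain. The operator $\A_\e$ in $L^2(S)$ is generated by the form
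\[
\mathfrak a_\e(u,v)=\int_{\R^d}\!\int_{\R^d}a(\xi)\,(\e^{-2}\Lambda_0+p)\Big(\frac x\e,\frac x\e+\xi\Big)\big(u(x+\e\xi)-u(x)\big)\overline{\big(v(x+\e\xi)-v(x)\big)}\,d\xi\,dx .
\]
On the cell we put, for $\theta\in Y^*$,
\[
D_\theta u(y,\xi)=\rme^{\rmi\theta\cdot\xi}u(y+\xi)-u(y),\qquad d\mu=a(\xi)\Lambda_0(y,y+\xi)\,d\xi\,dy\quad\text{on }Y\times\R^d .
\]
The operator $\K_\theta\ge0$ in $L^2(Y)$ is defined by $(\K_\theta u,v)=\int D_\theta u\,\overline{D_\theta v}\,d\mu$. The operator $\B_\theta\ge0$ is defined in the same way with $p$ in place of $\Lambda_0$. We also set
\[
\ell u=\frac1{|Y_\stiff|}\int_{Y_\stiff}u,\qquad u^\perp=\one_{Y_\stiff}(u-\ell u),\qquad \PP u=u-u^\perp .
\]
Thus $\PP$ is the orthogonal projection onto the space $V=\C+L^2(Y_\soft)$ of functions that are constant on $Y_\stiff$.

\subsection{Two-scale limit operator and its spectrum}

The corrector $\chi=(\chi^1,\dots,\chi^d)$, with $\chi^j\in V^\perp$, and the homogenised matrix are given by
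\begin{equation}\label{e:cell}
\int(\xi_j+D_0\chi^j)\,\overline{D_0b}\,d\mu=0\quad\forall b\in L^2(Y),\qquad \Ah_{jk}=\int(\xi_j+D_0\chi^j)\,\xi_k\,d\mu ;
\end{equation}
see Lemma \ref{l:corr}. Let $\A_{\rm hom}=-\nabla\cdot\Ah\nabla$ in $L^2(S)$, with form domain $H^1_0(S)$. Let $\A^\theta_\soft$ be the compression of $\B_\theta$ to $L^2(Y_\soft)$, and $\A^\#_\soft=\A^0_\soft$. The limit operator $\A$ acts in $L^2(S;V)$ and is generated by the closed form
\[
\mathfrak a(U,W)=\int_S\Big(\Ah\nabla\ell U\cdot\overline{\nabla\ell W}+(\B_0U,W)\Big)dx,\qquad U,W\in H:=H^1_0(S)+L^2(S\times Y_\soft).
\]
Since $\B_01=0$, the last term equals $(\A^\#_\soft z,b)$, where $z=U-\ell U$ and $b=W-\ell W$. Zhikov's function is
\[
\beta(\lambda)=\lambda+\lambda^2\big\langle(\A^\#_\soft-\lambda)^{-1}\one_{Y_\soft}\big\rangle,\qquad\lambda\in\R\setminus\Sp(\A^\#_\soft).
\]

\begin{theorem}[{\cite[Theorem 2.5]{CPV}}]\label{t:two}
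Let $\lambda<0$. If $f_\e\in L^2(S)$ converges weakly (strongly) two-scale to $f\in L^2(S\times Y)$, then $(\A_\e-\lambda)^{-1}f_\e$ converges weakly (strongly) two-scale to $(\A-\lambda)^{-1}\PP f$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.9]{CPV}}]\label{t:spA}
$\Sp(\A)=\{\lambda:\beta(\lambda)\in\Sp(\A_{\rm hom})\}\cup\Sp(\A^\#_\soft)$.
\end{theorem}

\subsection{Spectral convergence}

Let $\A_{\e,\soft}$ be the compression of $\A_\e$ to $L^2(S\cap\e Y^\#_\soft)$. For $\e=1$ and $S=\R^d$ we denote it by $\A_\soft$. For sets $\Sigma_\e\subset\R$, the symbol $\lim\Sigma_\e$ stands for the set of all subsequential limits of points $\lambda_\e\in\Sigma_\e$. If this set is the same along every subsequence, it is the Hausdorff limit ${\rm H}\text{-}\lim\Sigma_\e$.

\begin{theorem}\label{t:lim}
Along any sequence $\e\to0$ one has $\Sp(\A_\soft)\subset\lim\Sp(\A_{\e,\soft})$ and
\[
\lim\Sp(\A_\e)=\{\lambda:\beta(\lambda)\in\Sp(\A_{\rm hom})\}\cup\lim\Sp(\A_{\e,\soft}).
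\]
\end{theorem}

This contains the two inclusions stated as Theorems 2.10 and 2.11 in \cite{CPV}.

Next let $S=\Pi=(0,l_1)\times\dots\times(0,l_d)$ with $l_j\in\N$. For a vertex $v$ of $\Pi$, let $O_v=\bigcup_{N\in\N}N(\Pi-v)$ be the corresponding orthant, and let $\A^v_\soft$ be the compression of $\A_\soft$ to $L^2(O_v\cap Y^\#_\soft)$.

\begin{theorem}[{\cite[Theorem 2.12]{CPV}}]\label{t:box}
For $S=\Pi$,
\[
{\rm H}\text{-}\lim_{N\to\infty}\Sp(\A_{1/N})=\{\lambda:\beta(\lambda)\in\Sp(\A_{\rm hom})\}\cup\bigcup_v\Sp(\A^v_\soft).
\]
\end{theorem}

\subsection{Norm-resolvent and spectral bounds in the whole space}

The scaled Gelfand transform
\[
(G_\e f)(\zeta,y)=\frac{\e^d}{(2\pi)^{d/2}}\sum_{n\in\Z^d}f(\e(y+n))\,\rme^{-\rmi\e\zeta\cdot(y+n)}
\]
is unitary from $L^2(\R^d)$ onto $L^2(\e^{-1}Y^*\times Y)$. It turns multiplication by a periodic function $b(\cdot/\e)$ into multiplication by $b(y)$, and $f(\cdot+\e\xi)-f$ into $D_{\e\zeta}G_\e f$. Hence
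\begin{equation}\label{e:fibre}
\mathfrak a_\e(u,v)=\int_{\e^{-1}Y^*}\big(\A_\e^{\e\zeta}G_\e u,G_\e v\big)\,d\zeta,\qquad\text{where }\ \A^\theta_\e:=\e^{-2}\K_\theta+\B_\theta .
\end{equation}
For $t\ge0$ define the operator $\M_{t,\theta}$ in $V$ by
\[
(\M_{t,\theta}v,w)=t\,\ell v\,\overline{\ell w}+(\B_\theta v,w),\qquad v,w\in V.
\]
The homogenised fibre operator of \cite{CPV} is $\A^{h,\theta}_\e=\M_{t_\e(\theta),\theta}$, where $t_\e(\theta)=\e^{-2}\Ah\theta\cdot\theta$. We measure the error by
\[
\hb(s)=\int_{\R^d}a(\xi)\,|\xi|^2\min\{1,s|\xi|\}\,d\xi .
\]
This function is positive for $s>0$, is non-decreasing, and tends to $0$ as $s\to0$. The ratio $\hb(s)/s$ is non-increasing and tends to $\int a|\xi|^3\in(0,\infty]$ as $s\to0$. In particular,
\begin{equation}\label{e:h}
s\le C\hb(s)\quad\text{and}\quad\hb(s)\min\{1,\e/s\}\le\hb(\e)\qquad\text{for }0<s\le\pi\sqrt d .
\end{equation}

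\begin{theorem}[Main theorem; {\cite[Theorem 2.13]{CPV}}]\label{t:main}
Let $S=\R^d$. For all $\theta\in Y^*$,
\begin{equation}\label{e:main}
\big\|(\A^\theta_\e+1)^{-1}-(\A_\e^{h,\theta}+1)^{-1}\PP\big\|_{L^2(Y)\to L^2(Y)}\le C\,\hb(\e).
\end{equation}
Moreover, ${\rm H}\text{-}\lim_{\e\to0}\Sp(\A_\e)=\GG:=\{\lambda:\beta(\lambda)\ge0\}\cup\Sp(\A_\soft)$, and for every $\Lambda>0$
\begin{equation}\label{e:rate}
d_{H,[0,\Lambda]}\big(\Sp(\A_\e),\GG\big)\le C(1+\Lambda)^2\max\{\hb(\e),\e^{2/3}\}.
\end{equation}
Here $d_{H,[0,\Lambda]}$ is the supremum of the distances from the points of either set lying in $[0,\Lambda]$ to the other set. If $a$ has a finite third moment, then $\hb(\e)\le C\e$.
\end{theorem}

\begin{remark}
The rate $\hb$ is never worse than the rate $h_1$ constructed in \cite[Section 6]{CPV}. This is clear if $a$ has bounded support. Otherwise put $g(r)=\int_{|\xi|>r}a|\xi|^2$, so that $\hb(\e)=\e\int_0^{1/\e}g$. By its construction, $h_1$ satisfies $h_1(\e)\ge c\e$ and $g(r(s))^{1/2}\le Cs\,h_1(\e)/\e$ for $s\ge\e$, where $r(s)$ solves $s\,r=g(r)^{1/4}$. For small $s$ one has $r(s)\le1/s$. Hence $g(r)\le C\min\{1,h_1(\e)^2/(\e r)^2\}$ for $r\le1/\e$, and integration gives $\hb\le Ch_1$. If $g(r)\asymp r^{-\alpha}$ at infinity with $0<\alpha<1$, then $\hb(\e)\asymp\e^\alpha$, whereas $h_1(\e)\asymp\e^{2\alpha/(4+\alpha)}$.
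\end{remark}

\section{The corrector and the basic estimate}\label{s:cell}

For integrands periodic in $y$, the measure $\mu$ is invariant under $(y,\xi)\mapsto(y+\xi,-\xi)$. This gives
\begin{equation}\label{e:K}
\K_\theta u(y)=-2\int_{\R^d}a(\xi)\Lambda_0(y,y+\xi)\,D_\theta u(y,\xi)\,d\xi ,
\end{equation}
and the same formula holds for $\B_\theta$ with $p$ in place of $\Lambda_0$. By Minkowski's inequality and $(1+|\xi|)a\in L^1$, both operators are uniformly bounded and Lipschitz in $\theta$ in the operator norm. The function $\K_\theta u$ vanishes on $Y_\soft$ and depends only on the values of $u$ on $Y_\stiff$.

\begin{lemma}\label{l:poinc}
For all $\theta\in Y^*$ and $u\in L^2(Y)$,
\[
|\theta|^2|\ell u|^2+\|u^\perp\|^2\le C(\K_\theta u,u).
\]
\end{lemma}

\begin{proof}
Put $k=(\K_\theta u,u)^{1/2}$ and $\phi(x)=\rme^{\rmi\theta\cdot x}u(x)$. The function
\[
x\mapsto\int_{\R^d} a(\xi)\Lambda_0(x,x+\xi)|\phi(x+\xi)-\phi(x)|^2d\xi
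\]
is periodic, and its integral over $Y$ is $k^2$. For $\eta\in Y^\#_\stiff$ let $Q_\eta=Y^\#_\stiff\cap B_{r_0}(\eta)$. Let $\rho(\eta,\eta')$ be the $L^2$ norm of $\phi(x)-\phi(x')$ with respect to normalised Lebesgue measure on $Q_\eta\times Q_{\eta'}$.

If $|\eta-\eta'|\le r_1$, then $a(x'-x)\Lambda_0(x,x')\ge c_a\alpha_1$ on $Q_\eta\times Q_{\eta'}$, so $\rho(\eta,\eta')\le Ck$. By Minkowski's inequality on triple products, $\rho$ satisfies the triangle inequality. Assumption \ref{a:geo} therefore gives $\rho(\eta,\eta')\le Ck$ for all $\eta,\eta'\in Q:=Y^\#_\stiff\cap[-1,1]^d$. Finitely many of the sets $Q_\eta$, $\eta\in Q$, cover $Q$. So, with $\gamma$ the mean of $\phi$ over $Q$,
\[
2|Q|\,\|\phi-\gamma\|^2_{L^2(Q)}=\int_Q\int_Q|\phi(x)-\phi(x')|^2dx\,dx'\le Ck^2 .
\]
The set $Q$ contains $Y_\stiff$ and $Y_\stiff-e_j$, and $\phi(\cdot-e_j)=\rme^{-\rmi\theta_j}\phi$. Hence $|1-\rme^{-\rmi\theta_j}|\,\|u\|_{L^2(Y_\stiff)}\le Ck$ for each $j$. As $|\theta_j|\le\pi$, we get $|\theta|\,\|u\|_{L^2(Y_\stiff)}\le Ck$, which bounds $|\theta||\ell u|$. Finally,
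\[
\|u^\perp\|\le\|u-\gamma\|_{L^2(Y_\stiff)}\le\|\phi-\gamma\|_{L^2(Y_\stiff)}+\sqrt d\,|\theta|\,\|u\|_{L^2(Y_\stiff)}\le Ck.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:corr}
Problem \eqref{e:cell} has a unique solution $\chi^j\in V^\perp$, which is real, and $\Ah$ is symmetric and positive definite. For $\theta\in Y^*$ the function $\psi_\theta=1+\rmi\theta\cdot\chi$ satisfies
\begin{equation}\label{e:psi}
\|\K_\theta\psi_\theta\|\le C|\theta|^2,\qquad\big|\langle\K_\theta\psi_\theta\rangle-\Ah\theta\cdot\theta\big|\le C|\theta|^2\,\hb(|\theta|).
\end{equation}
\end{lemma}

\begin{proof}
The cell problem reads $(\K_0\chi^j,b)=-\int\xi_j\overline{D_0b}\,d\mu$. Both sides vanish for $b\in V$, and $\K_0$ is coercive on $V^\perp$ by Lemma \ref{l:poinc}. The Lax--Milgram theorem gives a unique solution, which is real because the data are. Taking $b=\chi^k$ shows that $\Ah$ is symmetric. By the invariance of $\mu$, the cell problem is equivalent to
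\begin{equation}\label{e:strong}
\int_{\R^d}a(\xi)\Lambda_0(y,y+\xi)\,(\xi+D_0\chi)\,d\xi=0\quad\text{for a.e. }y.
\end{equation}

Write $s=\theta\cdot\xi$. Then
\[
D_\theta\psi_\theta=\rmi\theta\cdot(\xi+D_0\chi)+(\rme^{\rmi s}-1-\rmi s)+\rmi(\rme^{\rmi s}-1)\,\theta\cdot\chi(y+\xi).
\]
Insert this into \eqref{e:K}. The first term drops out by \eqref{e:strong}. For the other two we use
\[
|\rme^{\rmi s}-1-\rmi s+s^2/2|\le s^2\min\{1,|s|\},\qquad|\rme^{\rmi s}-1-\rmi s|\le s^2/2 .
\]
By Minkowski's inequality and \eqref{e:h}, the result is
\[
\K_\theta\psi_\theta(y)=\int_{\R^d}a(\xi)\Lambda_0(y,y+\xi)\big(s^2+2s\,\theta\cdot\chi(y+\xi)\big)d\xi+r_\theta(y),
\]
with $\|r_\theta\|\le C|\theta|^2(\hb(|\theta|)+|\theta|)\le C|\theta|^2\hb(|\theta|)$. The displayed integral is $O(|\theta|^2)$ in $L^2(Y)$. Since $\int s\,\chi(y+\xi)\,d\mu=-\int s\,\chi(y)\,d\mu$, its mean over $Y$ is $\int s\,\theta\cdot(\xi+D_0\chi)\,d\mu=\Ah\theta\cdot\theta$. This proves \eqref{e:psi}.

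As $\ell\psi_\theta=1$, Lemma \ref{l:poinc} and \eqref{e:psi} give $c|\theta|^2\le(\K_\theta\psi_\theta,\psi_\theta)=\Ah\theta\cdot\theta+o(|\theta|^2)$ as $\theta\to0$. So $\Ah$ is positive definite.
\end{proof}

Fix $\e$ and $\theta$, and put $t=t_\e(\theta)$, so that $t\ge c|\theta|^2/\e^2$. For $u\in L^2(Y)$ and $w\in V$ set
\[
E(u)=\big((\A^\theta_\e+1)u,u\big)^{1/2},\qquad|w|_t=\|w\|+t|\ell w|,\qquad w^\theta=w+\rmi(\ell w)\,\theta\cdot\chi .
\]
Lemma \ref{l:poinc} and the inequality $|\theta|\le C\e(1+t)$ give
\begin{equation}\label{e:apriori}
\|u^\perp\|\le C\e E(u),\qquad|\ell u|\le C\min\{1,\e/|\theta|\}E(u),\qquad\|w^\theta-w\|\le C\e|w|_t .
\end{equation}

\begin{proposition}[Basic estimate]\label{p:basic}
For all $\theta\in Y^*$, $u\in L^2(Y)$ and $w\in V$,
\[
\big|(\A^\theta_\e u,w^\theta)-(\A^{h,\theta}_\e\PP u,w)\big|\le C\,\hb(\e)\,E(u)\,|w|_t .
\]
\end{proposition}

\begin{proof}
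On $Y_\stiff$ we have $w^\theta=(\ell w)\psi_\theta$ and $u=\ell u+u^\perp$. The difference in question therefore equals
\[
\e^{-2}\,\overline{\ell w}\,\Big[(u^\perp,\K_\theta\psi_\theta)+\ell u\,\big(\overline{\langle\K_\theta\psi_\theta\rangle}-\Ah\theta\cdot\theta\big)\Big]+(\B_\theta u,w^\theta-w)+(\B_\theta u^\perp,w).
\]
By \eqref{e:psi}, \eqref{e:apriori} and \eqref{e:h}, the square bracket is at most $C|\theta|^2\hb(\e)E(u)$ in modulus, while $\e^{-2}|\theta|^2|\ell w|\le C|w|_t$. The last two terms are at most $C\e E(u)|w|_t$ by \eqref{e:apriori}.
\end{proof}

\section{Norm-resolvent and spectral convergence in the whole space}\label{s:main}

\subsection{The homogenised resolvents}

Consider the self-adjoint operators in $L^2(Y)$
\[
R(t,\theta)=(\M_{t,\theta}+1)^{-1}\PP\quad(0\le t<\infty),\qquad R(\infty,\theta)=(\A^\theta_\soft+1)^{-1}\one_{Y_\soft}.
\]

\begin{lemma}\label{l:R}
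Let $0\le t<\infty$ and $\theta,\theta'\in Y^*$.
\begin{enumerate}
\item[(a)] $|R(t,\theta)g|_t\le C\|g\|$ for all $g\in L^2(Y)$.
\item[(b)] $\|R(t,\theta)-R(\infty,\theta)\|\le C/(1+t)$ and $\|R(t,\theta)-R(t,\theta')\|\le C|\theta-\theta'|$. The second bound also holds for $t=\infty$.
\item[(c)] A real $\lambda\notin\Sp(\A^\#_\soft)$ lies in $\Sp(\M_{t,0})$ if and only if $\beta(\lambda)=t$.
\end{enumerate}
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
(a) Let $w=R(t,\theta)g$. Then $\|w\|\le\|g\|$. Testing the equation for $w$ with $\one_{Y_\stiff}$ gives $t|\ell w|\le C\|g\|$.

(b) Testing the same equation with elements of $L^2(Y_\soft)$ gives
\[
w-R(\infty,\theta)g=(\ell w)\big(\one_{Y_\stiff}-R(\infty,\theta)\B_\theta\one_{Y_\stiff}\big),
\]
and $|\ell w|\le C\|g\|/(1+t)$ by (a). The second bound follows from the resolvent identity, since $\B_\theta$ is Lipschitz in $\theta$.

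(c) Let $g\in V$, $z\in\C$ and $v\in L^2(Y_\soft)$. As $\B_01=0$, the equation $(\M_{t,0}-\lambda)(z+v)=g$ is equivalent to
\[
(\A^\#_\soft-\lambda)v=(\lambda z+g)\one_{Y_\soft},\qquad(t-\lambda)z-\lambda\langle v\rangle=\langle g\rangle .
\]
Eliminating $v$ leaves a scalar equation for $z$ with coefficient $t-\beta(\lambda)$. So the system is uniquely solvable for every $g$ exactly when $t\ne\beta(\lambda)$.
\end{proof}

We use two textbook facts about bounded self-adjoint operators.
\begin{enumerate}
\item[(F1)] The Hausdorff distance between $\Sp(T)$ and $\Sp(T')$ is at most $\|T-T'\|$; see \cite[Theorem V.4.10]{Kato}.
\item[(F2)] Let $T(x)$ be norm continuous in a parameter $x$ from a compact metric space. For a measurable function $\tau$ with values in that space, the spectrum of $\int^\oplus T(\tau(\cdot))$ is the union of the sets $\Sp(T(x))$ over the essential range of $\tau$. This is \cite[Theorem XIII.85]{RS} combined with (F1).
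\end{enumerate}
For $\Sigma\subset[0,\infty)$ we write $\Sigma^*=\{0\}\cup\{(1+\lambda)^{-1}:\lambda\in\Sigma\}$.

\subsection{Proof of Theorem \ref{t:main}}

\noindent{\bf Step 1: the resolvent estimate.}
Let $f,g\in L^2(Y)$ and $t=t_\e(\theta)$. Put $u=(\A_\e^\theta+1)^{-1}f$ and $w=R(t,\theta)g$. Then $E(u)\le\|f\|$ and $|w|_t\le C\|g\|$. Test the equation for $u$ with $w^\theta$, test the equation for $w$ with $\PP u$, and subtract:
\[
(f,w)-(u,g)=\big[(\A^\theta_\e u,w^\theta)-(\A^{h,\theta}_\e\PP u,w)\big]+(u-f,w^\theta-w)-(u^\perp,g).
\]
The left-hand side is $\big(R(t,\theta)f-(\A^\theta_\e+1)^{-1}f,\,g\big)$. By Proposition \ref{p:basic} and \eqref{e:apriori}, the right-hand side is at most $C\hb(\e)\|f\|\|g\|$ in modulus. This proves \eqref{e:main}.

\medskip
\noindent{\bf Step 2: comparison of two families of resolvents.}
Put $R_\e(\theta)=R(t_\e(\theta),\theta)$ and
\[
\FF=\{R(t,0):0\le t<\infty\}\cup\{R(\infty,\theta):\theta\in Y^*\}.
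\]
Let $\delta=\e^{2/3}$, and write $T\approx T'$ if $\|T-T'\|\le C\delta$. For $|\theta|\ge\delta$ we have $t_\e(\theta)\ge c/\delta$. So Lemma \ref{l:R}(b) gives
\[
R_\e(\theta)\approx R(t_\e(\theta),0)\quad\text{if }|\theta|\le\delta,\qquad R_\e(\theta)\approx R(\infty,\theta)\quad\text{if }|\theta|\ge\delta .
\]
Thus each $R_\e(\theta)$ is within $C\delta$ of a member of $\FF$.

Conversely, fix $\theta_*$ with $|\theta_*|=\delta$. The two relations account for all $R(t,0)$ with $t\le t_\e(\theta_*)$ and all $R(\infty,\theta)$ with $|\theta|\ge\delta$. Any other $T\in\FF$ satisfies $T\approx R(\infty,0)\approx R(\infty,\theta_*)\approx R_\e(\theta_*)$. So each member of $\FF$ is within $C\delta$ of some $R_\e(\theta)$.

\medskip
\noindent{\bf Step 3: the spectra.}
By \eqref{e:fibre} and (F2),
\begin{equation}\label{e:union}
\Sp(\A_\e)=\bigcup_{\theta\in Y^*}\Sp(\A^\theta_\e),\qquad\Sp(\A_\soft)=\bigcup_{\theta\in Y^*}\Sp(\A^\theta_\soft)\supset\Sp(\A^\#_\soft).
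\end{equation}
The last inclusion and the continuity of $\beta$ show that $\GG$ is closed. By Lemma \ref{l:R}(c) we have $\GG\subset[0,\infty)$ and $\GG^*=\bigcup_{T\in\FF}\Sp(T)$. Steps 1 and 2 and (F1) now show that the Hausdorff distance between $\Sp(\A_\e)^*$ and $\GG^*$ is at most $\eta:=C(\hb(\e)+\e^{2/3})$.

Let $\lambda\le\Lambda$ belong to one of the sets $\Sp(\A_\e)$ and $\GG$. If $2(1+\Lambda)\eta\le1$, the other set contains a point $\lambda'$ with $|(1+\lambda)^{-1}-(1+\lambda')^{-1}|\le\eta$, and then $|\lambda-\lambda'|\le2(1+\Lambda)^2\eta$. Otherwise the last bound holds with $\lambda'=0$, which lies in both sets because $\A^0_\e1=0$ and $\beta(0)=0$ (or $0\in\Sp(\A^\#_\soft)$). This proves \eqref{e:rate}. As $\GG$ is closed, it is the Hausdorff limit of $\Sp(\A_\e)$. \qed

\section{The limit two-scale operator and its spectrum}\label{s:two}

From now on $S$ is $\R^d$ or a bounded Lipschitz domain. A hat denotes the unitary Fourier transform in $x$, and $J_\e$ is multiplication by the indicator of $\e Y^\#_\soft$. We use Lemma \ref{l:two}: two-scale convergence of $f_\e$ to $f$ means convergence of $G_\e f_\e$ to $\hat f$. In particular, every bounded sequence has a weakly two-scale convergent subsequence.

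\begin{proposition}\label{p:pass}
Let $u_\e$ and $\A_\e u_\e$ be bounded in $L^2(S)$ and converge weakly two-scale to $U$ and $g$, respectively. Then $U\in H$ and $\mathfrak a(U,W)=(g,W)$ for all $W\in H$. If $S$ is bounded and $U=0$, then $\|(1-J_\e)u_\e\|\to0$.
\end{proposition}

\begin{proof}
Let $U_\e=G_\e u_\e$. By \eqref{e:fibre} we have $\int E(U_\e)^2d\zeta\le C$, where $E$ is taken at $\theta=\e\zeta$. Lemma \ref{l:poinc} then gives
\[
\int\big((1+|\zeta|^2)|\ell U_\e|^2+\e^{-2}\|U_\e^\perp\|^2\big)\,d\zeta\le C .
\]
Hence $U^\perp=0$, and the functions $v_\e$ defined by $\hat v_\e=\ell U_\e$ converge weakly in $H^1(\R^d)$ to $\ell U$. Since $U$ vanishes outside $S$ and $S$ is Lipschitz, $\ell U\in H^1_0(S)$. Thus $U\in H$.

By \eqref{e:poisson} we have $G_\e v_\e=\hat v_\e$, so $\|(1-J_\e)(u_\e-v_\e)\|=\|U^\perp_\e\|\le C\e$. If $S$ is bounded and $U=0$, then $v_\e\to0$ in $L^2(S)$ by Rellich's theorem. This proves the last assertion.

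By density, it suffices to verify the equation for $W=\varphi(x)w(y)$ with $\varphi\in C_0^\infty(S)$ and $w\in V$. Put
\[
W_\e=\varphi\,w(\cdot/\e)+\e(\ell w)\nabla\varphi\cdot\chi(\cdot/\e)\in L^2(S).
\]
By Lemma \ref{l:two}, $G_\e W_\e=\hat\varphi(\zeta)\,w^{\e\zeta}+O(\e^3)$ in $L^2$, while $\|\A_\e^\theta\|\le C\e^{-2}$. Also $t_\e(\e\zeta)=\Ah\zeta\cdot\zeta$. So \eqref{e:fibre} and Proposition \ref{p:basic} give
\[
(\A_\e u_\e,W_\e)=\int\big(\M_{\Ah\zeta\cdot\zeta,\,\e\zeta}\,\PP U_\e,w\big)\,\overline{\hat\varphi}\,d\zeta+O(\hb(\e)).
\]
Here the error was integrated by the Cauchy--Schwarz inequality, using $(1+|\zeta|^2)\hat\varphi\in L^2$. Replacing $\B_{\e\zeta}$ by $\B_0$ costs $O(\e)$ and turns the integral into a fixed bounded functional of $U_\e$. It therefore tends to $\int(\M_{\Ah\zeta\cdot\zeta,0}\hat U,w)\overline{\hat\varphi}\,d\zeta=\mathfrak a(U,W)$. The left-hand side tends to $(g,W)$.
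\end{proof}

\subsection{Proof of Theorem \ref{t:two}}

Put $T_\e=(\A_\e-\lambda)^{-1}$, $T=(\A-\lambda)^{-1}\PP$ and $u_\e=T_\e f_\e$. Both $u_\e$ and $\A_\e u_\e=f_\e+\lambda u_\e$ are bounded. By Proposition \ref{p:pass}, every weak two-scale limit point of $u_\e$ equals $Tf$. This proves the weak statement. Applying it again shows that $T_\e u_\e$ converges weakly two-scale to $T^2f$. If $f_\e$ converges strongly, then $\|u_\e\|^2=(T_\e u_\e,f_\e)\to(T^2f,f)=\|Tf\|^2$, so $u_\e$ converges strongly too. \qed

\subsection{Proof of Theorem \ref{t:spA}}

Diagonalise $\A_{\rm hom}$, by the Fourier transform if $S=\R^d$ and by an eigenbasis otherwise. Then $(\A+1)^{-1}\PP$ becomes a direct integral of the operators $R(t,0)$, with $t$ ranging over $\Sp(\A_{\rm hom})$. This set is closed and unbounded. By the resolvent identity and Lemma \ref{l:R}(b), $R(t,0)$ is norm continuous in $t\in[0,\infty]$. So (F2) gives
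\[
\Sp(\A)^*=\bigcup_{t\in\Sp(\A_{\rm hom})\cup\{\infty\}}\Sp(R(t,0)),
\]
and Lemma \ref{l:R}(c) completes the proof. \qed

\section{Analysis of the limiting spectrum}\label{s:lim}

For an open set $\Omega\subset\R^d$, let $\A_\soft[\Omega]$ be the compression of $\A_\soft$ to $L^2(\Omega\cap Y^\#_\soft)$. By scaling and periodicity, $\A_{\e,\soft}$ is unitarily equivalent to $\A_\soft[\e^{-1}S-n]$ for every $n\in\Z^d$. Moreover,
\begin{equation}\label{e:exh}
\one_{\Omega_j}\to\one_\Omega\ \text{ a.e.}\quad\Longrightarrow\quad\Sp(\A_\soft[\Omega])\subset\lim\Sp(\A_\soft[\Omega_j]).
\end{equation}
Indeed, for $z\in L^2(\Omega\cap Y^\#_\soft)$ we have $\one_{\Omega_j}z\to z$ and $\one_{\Omega_j}(\A_\soft-\lambda)\one_{\Omega_j}z\to(\A_\soft[\Omega]-\lambda)z$ in $L^2$. So approximate eigenfunctions of $\A_\soft[\Omega]$ yield approximate eigenfunctions of $\A_\soft[\Omega_j]$.

\subsection{Proof of Theorem \ref{t:lim}}

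For $S=\R^d$ the claim follows from Theorem \ref{t:main}, since $\Sp(\A_{\rm hom})=[0,\infty)$ and $\Sp(\A_{\e,\soft})=\Sp(\A_\soft)$. Let $S$ be bounded. Fix $x_0\in S$ and let $n_\e$ be an integer point nearest to $x_0/\e$. Applying \eqref{e:exh} to the sets $\e^{-1}S-n_\e$ and $\Omega=\R^d$ gives $\Sp(\A_\soft)\subset\lim\Sp(\A_{\e,\soft})$. By \eqref{e:union} and Theorem \ref{t:spA}, it remains to show that
\[
\lim\Sp(\A_\e)=\Sp(\A)\cup\lim\Sp(\A_{\e,\soft}).
\]
We pass to subsequences without relabelling. Note that $\|\A_\e J_\e\|=\|J_\e\A_\e\|\le C$, because $\Lambda_0$ vanishes unless both of its arguments are stiff.

\medskip
\noindent{\bf Step 1.} Let $\lambda\in\Sp(\A)$, $\sigma=(1+\lambda)^{-1}$ and $\delta>0$. Choose a finite sum $F$ of products $\varphi(x)w(y)$, with $\varphi\in C_0^\infty(S)$ and $w\in V$, such that $\|F\|=1$ and $\|(\A+1)^{-1}F-\sigma F\|<\delta$. The functions $f_\e=F(\cdot,\cdot/\e)$ converge strongly two-scale to $F$. By Theorem \ref{t:two}, $\|(\A_\e+1)^{-1}f_\e-\sigma f_\e\|<\delta\|f_\e\|$ for small $\e$. Hence $\lambda\in\lim\Sp(\A_\e)$.

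In the remaining steps $\lambda\notin\Sp(\A)$. Proposition \ref{p:pass} then has the following consequence:
\begin{equation}\label{e:dich}
\begin{gathered}
\text{if $u_\e$ is bounded and $(\A_\e-\lambda)u_\e$ converges weakly two-scale to $0$,}\\
\text{then }\|(1-J_\e)u_\e\|\to0 .
\end{gathered}
\end{equation}
Indeed, every weak two-scale limit point $U$ of $u_\e$ solves $\A U=\lambda U$, and so vanishes.

\medskip
\noindent{\bf Step 2.} Let $\lambda\in\lim\Sp(\A_\e)$. Take $u_\e$ with $\|u_\e\|=1$ and $\|(\A_\e-\lambda)u_\e\|\to0$. By \eqref{e:dich}, $\|J_\e u_\e\|\to1$ and
\[
(\A_{\e,\soft}-\lambda)J_\e u_\e=J_\e(\A_\e-\lambda)u_\e-J_\e\A_\e(1-J_\e)u_\e\to0 .
\]
So $\lambda\in\lim\Sp(\A_{\e,\soft})$.

\medskip
\noindent{\bf Step 3.} Let $\lambda\in\lim\Sp(\A_{\e,\soft})$. Take $z_\e=J_\e z_\e$ with $\|z_\e\|=1$ and $\|J_\e(\A_\e-\lambda)z_\e\|\to0$. The functions $\A_\e z_\e$ are bounded. By Proposition \ref{p:pass} with $W\in L^2(S\times Y_\soft)$, every weak two-scale limit point $Z$ of $z_\e$ satisfies $\A^\#_\soft Z(x,\cdot)=\lambda Z(x,\cdot)$ for a.e.\ $x$. As $\Sp(\A^\#_\soft)\subset\Sp(\A)$, it follows that $z_\e$ converges weakly two-scale to $0$.

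Suppose that $\lambda\notin\lim\Sp(\A_\e)$. Then $u_\e=(\A_\e-\lambda)^{-1}z_\e$ is bounded, and \eqref{e:dich} gives
\[
1=\big((\A_\e-\lambda)z_\e,u_\e\big)=\big(J_\e(\A_\e-\lambda)z_\e,u_\e\big)+\big(\A_\e z_\e,(1-J_\e)u_\e\big)\to0 .
\]
This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{t:box}}

By Theorem \ref{t:lim} it suffices to show that $\lim\Sp(\A_\soft[N\Pi])=\bigcup_v\Sp(\A^v_\soft)$ along every subsequence. The inclusion $\supset$ follows from \eqref{e:exh}, applied to the sets $N(\Pi-v)$ and $\Omega=O_v$.

For the converse we localise with a partition of unity, as in the IMS method \cite[Section 3.1]{CFKS}. The functions
\[
\eta_v(x)=\prod_{j=1}^d\max\Big\{0,\,1-\frac{|x_j-Nv_j|}{Nl_j}\Big\}
\]
sum to $1$ on $N\Pi$, and $\eta_v$ vanishes on $(Nv+O_v)\setminus N\Pi$. The commutator $[\A_\soft,\eta_v]$ has an integral kernel bounded by $CN^{-1}a(x-y)|x-y|$, so its norm is at most $C/N$.

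Let $\lambda\in\Sp(\A_\soft[N\Pi])$. Take $z$ with $\|z\|=1$ and $\|(\A_\soft[N\Pi]-\lambda)z\|\le1/N$. For some vertex $v$ we have $\|\eta_vz\|\ge2^{-d}$, and
\[
(\A_\soft[Nv+O_v]-\lambda)\eta_vz=\eta_v(\A_\soft[N\Pi]-\lambda)z+\one_{Nv+O_v}[\A_\soft,\eta_v]z=O(1/N).
\]
Hence $\dist(\lambda,\Sp(\A^v_\soft))\le C/N$, which gives the inclusion $\subset$. \qed

\appendix
\section{Two-scale convergence via the Gelfand transform}\label{s:app}

Recall from \cite{Allaire,Zhikov} that a bounded sequence $f_\e\in L^2(\R^d)$ converges weakly two-scale to $f\in L^2(\R^d\times Y)$ if $(f_\e,\varphi\,b(\cdot/\e))\to(f,\varphi\otimes b)$ for all $\varphi\in C_0^\infty(\R^d)$ and all continuous periodic $b$. The convergence is strong if also $\|f_\e\|\to\|f\|$. We extend $G_\e f$ by zero in $\zeta$, so that $G_\e$ becomes an isometry into $L^2(\R^d\times Y)$.

\begin{lemma}[{cf.\ \cite{Well,CKS}}]\label{l:two}
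For $\varphi\in C_0^\infty(\R^d)$, $b\in L^2(Y)$ and every $m$,
\[
\big\|G_\e[\varphi\,b(\cdot/\e)]-\hat\varphi\otimes b\big\|=O(\e^m).
\]
Consequently, a bounded sequence $f_\e$ converges weakly (strongly) two-scale to $f$ if and only if $G_\e f_\e\to\hat f$ weakly (strongly) in $L^2(\R^d\times Y)$.
\end{lemma}

\begin{proof}
Computing the Fourier coefficients in $y$ gives, for any $f\in L^2(\R^d)$,
\begin{equation}\label{e:poisson}
G_\e f(\zeta,y)=\sum_{n\in\Z^d}\hat f(\zeta+2\pi n/\e)\,\rme^{2\pi\rmi n\cdot y},\qquad\zeta\in\e^{-1}Y^*.
\end{equation}
Take $f=\varphi$. For $n\ne0$ we have $|\zeta+2\pi n/\e|\ge c|n|/\e$. Since $\hat\varphi$ decays faster than any power, the terms with $n\neq0$ sum to $O(\e^m)$ for every $m$, uniformly in $(\zeta,y)$. The $L^2$ norm of $\hat\varphi$ outside $\e^{-1}Y^*$ is also $O(\e^m)$. As $G_\e[\varphi\,b(\cdot/\e)]=b\,G_\e\varphi$ and $|\e^{-1}Y^*|=C\e^{-d}$, the first claim follows. The second follows because $G_\e$ is an isometry and the products $\hat\varphi\otimes b$, with $b$ continuous, span a dense subspace.
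\end{proof}

\end{document}
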